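# Optimal non normal amplification of stochastic quasi-cycles and its thermodynamic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise amplification is studied in networks of $n$ excitatory and inhibitory species with arbitrary couplings, under the linear noise approximation. For every prescribed spectrum, reactivity is proved to force a growth of the variance and of the stationary entropy. The excess variance and the non normal part of the entropy production bound each other, with best possible constants. The largest gain attainable at damping rate $a$ and non normal entropy production $sa$ is then determined to leading order, uniformly in $n$ and $s$. At fixed $n$ it is linear in $s$, with optimal slope $\cot^2(\pi/2n)$. In large networks it reaches $16s^3/27\pi^2$, and no architecture of any size does asymptotically better.

## I. Introduction

A population with a stable fixed point can oscillate because of its own demographic noise [1]. These quasi-cycles are usually small. They can become large when the Jacobian is non normal, so that perturbations grow for a while before they decay [2,3]. The effect has been found in neuronal networks, in pattern formation and in directed chains of excitatory and inhibitory units [4–6].

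Nicoletti et al. [7] isolated this mechanism in a loop of three nodes. They held the spectral abscissa $\alpha$ fixed and observed that the variance and the stationary entropy both increase with the numerical abscissa $w$, which measures reactivity. Their evidence concerns one model with six species. It leaves open what reactivity guarantees in other networks, and how far amplification can be pushed at fixed $\alpha$.

Some general facts are known. Ioannou [8] proved that non normality increases the variance at fixed eigenvalues. Fyodorov et al. [9] expressed the entropy production through eigenvector overlaps and evaluated it for random networks. Nagayama, Kolchinsky and Ito [10] split it into an oscillatory part and a nonnegative non normal part $\Sigma$. They also bounded $\Sigma$ from below in terms of the acceleration of relaxation, but their bound stays finite when the variance diverges. Thermodynamic bounds on power spectra [11] take the stationary variance as an input. None of these results gives the dissipation that a given amplification requires.

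This paper determines that cost. Let $V$ be the variance in excess of that of a normal system with the same eigenvalues. Put $a=|\alpha|$, $G=2aV$ and $s=\Sigma/a$. The main result is that every network, of any size, obeys

$$G\le s\,(1+2\sqrt s+\kappa s)^2,\qquad \kappa=\frac{4}{3\sqrt3\,\pi},$$

and that this is asymptotically attained for both small and large $s$. The cheapest way to obtain a large gain therefore costs $s\simeq(G/\kappa^2)^{1/3}$. We also find the optimum at each network size, and we extend the two observations of [7] to rigorous bounds for all networks.

Section II introduces the model, and Section III collects the deterministic tools. Section IV bounds the variance in terms of the reactivity. Section V contains the thermodynamic results.

## II. Stochastic model

Consider $n\ge2$ species, each in a patch of the same large volume, with concentrations $\rho_j$. Individuals die at unit rate. They are born at a rate per unit volume $1/(1+e^{-y_j})$, where $y_j=\sum_kW_{jk}(\rho_k-\tfrac12)$. Positive weights excite and negative weights inhibit. The loop of [7], with equal volumes, is a special case with $n=6$.

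The state $\rho_j=\frac12$ is a fixed point. There the birth and death rates sum to one, and the rescaled fluctuations obey

$$\dot{\boldsymbol\zeta}=J\boldsymbol\zeta+\boldsymbol\lambda,\qquad \langle\lambda_j(\tau)\lambda_k(\tau')\rangle=\delta_{jk}\delta(\tau-\tau'),\tag{1}$$

with $J=-I+W/4$. Every real matrix $J$ arises in this way. We assume that $J$ is stable, so the stationary covariance $C>0$ solves

$$JC+CJ^T+I=0.\tag{2}$$

All statements below are about Eq. (1). A general diffusion matrix $\mathcal B>0$ is covered by replacing $J$ with $\mathcal B^{-1/2}J\mathcal B^{1/2}$, which measures amplitudes in units of the noise. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

## III. Deterministic limit

Denote the eigenvalues of $J$ by $-\mu_j$, with $\mu_j=a_j+i\omega_j$, so that $a=-\alpha=\min_ja_j$. In a suitable unitary basis $J=\Lambda+N$, with $\Lambda$ diagonal and $N$ strictly upper triangular. The number $\nu=\|N\|_F$ is Henrici's departure from normality [12], and $\nu^2=\|J\|_F^2-\sum_j|\mu_j|^2$.

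The numerical abscissa $w$ is the largest eigenvalue of $(J+J^T)/2$. The matrix $(N+N^\dagger)/2$ is traceless and has squared Frobenius norm $\nu^2/2$. Bounding its largest eigenvalue gives

$$0\le w-\alpha\le\nu\sqrt{\frac{n-1}{2n}}.\tag{3}$$

The characteristic polynomial is $\chi(z)=\prod_j(z+\mu_j)=z^n+c_1z^{n-1}+c_2z^{n-2}+\cdots$. The phase of $\chi(i\omega)$ is

$$\phi(\omega)=\sum_j\arctan\frac{\omega+\omega_j}{a_j}.\tag{4}$$

It is odd and increases from $-n\pi/2$ to $n\pi/2$. For a polynomial $q$ of degree less than $n$, define

$$\|q\|_\chi^2=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{|q(i\omega)|^2}{|\chi(i\omega)|^2}\,d\omega .$$

We use a classical quadrature formula [13,14]. Fix a real $\theta$, and call nodes the solutions $\Omega_k$ of $\phi(\Omega)\equiv\theta \pmod\pi$. There are $n-1$ nodes if $\theta\equiv n\pi/2$, and $n$ otherwise. If $\deg q$ is smaller than the number of nodes, then

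$$\|q\|_\chi^2=\frac12\sum_k\frac{|q(i\Omega_k)|^2}{|\chi(i\Omega_k)|^2\,\phi'(\Omega_k)}.\tag{5}$$

To verify this, let $\psi(\omega)=e^{-i\theta}\chi(i\omega)$, and let $\bar\psi$ have the conjugate coefficients. The zeros of $\psi$ lie in the upper half plane and those of $\bar\psi$ in the lower one. On the real axis $d=\psi-\bar\psi$ equals $2i|\psi|\sin(\phi-\theta)$. By counting degrees, the nodes are all the zeros of $d$, and they are simple.

Let $g$ be the polynomial equal to $|q(i\omega)|^2$ for real $\omega$. Write $g/\psi\bar\psi=g/d\bar\psi-g/d\psi$ and shift the line of integration slightly upwards. Both terms are $O(\omega^{-2})$. The first has no poles above the line and integrates to zero. The poles of the second below the line are the nodes, where $d'\psi=2i|\psi|^2\phi'$. Their residues give (5).

The following family will show that our constants are optimal. Let $p\ne0$ be a real polynomial of degree at most $n-2$, and let $p_{n-2}$ be its coefficient of $z^{n-2}$. The companion matrix $J_0$ of $\chi$ admits real vectors $\mathbf b,\mathbf c$ with $\mathbf c^T(z-J_0)^{-1}\mathbf b=p/\chi$. Since $p/\chi=O(z^{-2})$, these vectors are orthogonal. After an orthogonal change of basis and a rescaling of $p$, the $(1,2)$ entry of $(z-J_0)^{-1}$ is $p/\chi$. Set

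$$J_\gamma=P_\gamma J_0P_\gamma^{-1},\qquad P_\gamma=\mathrm{diag}(\gamma,\gamma^{-1},1,\dots,1),\qquad\gamma\ge1.\tag{6}$$

The spectrum does not depend on $\gamma$. The $(1,2)$ entries of the matrix and of its resolvent are multiplied by $\gamma^2$, and all other entries by at most $\gamma$. Hence $\nu=\gamma^2|p_{n-2}|+O(\gamma)$ and $w=\frac12\gamma^2|p_{n-2}|+O(\gamma)$.

## IV. Linear noise approximation

The power spectrum matrix is $RR^\dagger$, where $R=(i\omega-J)^{-1}$, and $C=\frac1{2\pi}\int RR^\dagger d\omega$. In the triangular basis, $R$ has diagonal entries $1/(i\omega+\mu_j)$. These contribute $V_0=\sum_j1/2a_j$ to $\mathrm{Tr}\,C$, which is the variance of a normal system with the same spectrum [8].

The entries above the diagonal have the form $p_{jk}(i\omega)/\chi(i\omega)$. Expanding the resolvent at infinity shows that $\deg p_{jk}\le n-2$ and that the coefficient of $z^{n-2}$ is $N_{jk}$. The excess variance is therefore

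$$V\equiv\mathrm{Tr}\,C-V_0=\sum_{j<k}\|p_{jk}\|_\chi^2 .\tag{7}$$

Along the family (6), $V=\gamma^4\|p\|_\chi^2+O(\gamma^2)$.

Let $h=c_1c_2-c_3$ be the second Hurwitz determinant of $\chi$, with $c_3=0$ when $n=2$. *Every stable network satisfies*

$$V\ \ge\ \frac{\nu^2}{2h}\ \ge\ \frac n{n-1}\,\frac{(w-\alpha)^2}{h}.\tag{8}$$

*For every spectrum the constant $1/2h$ is optimal, and the least excess variance compatible with reactivity $w$ is*

$$\inf V=(2+o(1))\,\frac{w^2}{h},\qquad w\to\infty.\tag{9}$$

The proof uses the first step of Routh's reduction [15]. Split $\chi=\chi_0+\chi_1$, where $\chi_0=z^n+c_2z^{n-2}+\cdots$ and $\chi_1=c_1z^{n-1}+c_3z^{n-3}+\cdots$. Put

$$\chi_2=\chi_0-z\chi_1/c_1=(h/c_1)z^{n-2}+\cdots.$$

For $\theta=n\pi/2$, the points $z_k=i\Omega_k$ are the $n-1$ zeros of $\chi_1$. At these points $\chi=\chi_2$, and parity gives $\phi'=\mathrm{Re}(\chi'/\chi)=\chi_1'/\chi$. Lagrange interpolation then yields, for $\deg p\le n-2$,

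$$\frac{p_{n-2}}{c_1}=\sum_k\frac{p(z_k)}{\chi_1'(z_k)}=\sum_k\frac{p(z_k)}{\chi(z_k)\,\phi'(\Omega_k)}.$$

Taking $p=\chi_2$ gives $\sum_k1/\phi'(\Omega_k)=h/c_1^2$. For general $p$, the Cauchy–Schwarz inequality and (5) give $|p_{n-2}|^2\le2h\|p\|_\chi^2$, with equality when $p=\chi_2$. Summing over the $p_{jk}$ and using (3) proves (8).

The family (6) with $p\propto\chi_2$ has $V/\nu^2\to1/2h$ and $V/w^2\to2/h$. This gives the optimality claim and the upper half of (9).

For the lower half, take any sequence with fixed spectrum, $w\to\infty$ and $V=O(w^2)$. By (7), all coefficients of the $p_{jk}$ are $O(w)$. So are the $z^{-2}$ and $z^{-3}$ coefficients of the off-diagonal part of the resolvent, namely $N$ and $\Lambda N+N\Lambda+N^2$. Thus $N^2=O(w)$, and every limit point of $N/w$ has square zero and numerical abscissa one. A matrix of square zero has norm equal to twice its numerical abscissa. Hence $\nu\ge(2-o(1))w$, and (8) completes the proof.

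Equation (8) extends the observation of [7] to all networks. It also shows that fixing $\alpha$ alone is not enough. Two species with eigenvalues $-a\pm i\omega_1$ have $V=(w-\alpha)^2/[a(a^2+\omega_1^2)]$. A more reactive system can thus fluctuate less if it rotates faster.

## V. Thermodynamics of a reactive network

The stationary entropy production rate is $\Pi=2\,\mathrm{Tr}(JCJ^T)+\mathrm{Tr}\,J$ [7]. Its non normal part [10] is $\Sigma=\Pi-\sum_j\omega_j^2/a_j$.

Since $JR=i\omega R-I$, the off-diagonal entries of $JR$ are $i\omega$ times those of $R$. The diagonal entries contribute $\sum_j|\mu_j|^2/a_j$ to $2\,\mathrm{Tr}(JCJ^T)=\frac1\pi\int\|JR\|_F^2\,d\omega$. Therefore

$$\Sigma=2\sum_{j<k}\|z\,p_{jk}\|_\chi^2 .\tag{10}$$

This sum rule is in the spirit of the Harada–Sasa relation [16]. It says that $\Sigma/2V$ is the mean square frequency of the excess power spectrum. Along the family (6), $\Sigma=2\gamma^4\|zp\|_\chi^2+O(\gamma^2)$.

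**Prescribed spectrum.** Define $\Omega_\pm>0$ by $\phi(\Omega_-)=\pi/2$ and $\phi(\Omega_+)=(n-1)\pi/2$. *Every stable network satisfies*

$$2\Omega_-^2V\le\Sigma\le2\Omega_+^2V,\tag{11}$$

*and both constants are optimal for every spectrum.*

Apply (5) to $p_{jk}$ and to $zp_{jk}$. For $\theta=(n-1)\pi/2$ there are $n$ nodes, all in $[-\Omega_+,\Omega_+]$, which gives the upper bound. For the lower bound take $\theta=\pi/2$ if $n$ is even, and let $\theta\to\pi/2$ if $n$ is odd. The smallest modulus of a node equals, or tends to, $\Omega_-$.

For optimality take $\theta=(n-1)\pi/2$ or $\theta=\pi/2$. Let $p$ be the monic polynomial whose zeros are the points $i\Omega_k$ other than $\pm i\Omega_+$, or $\pm i\Omega_-$ respectively. It is real, and (5) applies to both $p$ and $zp$. Hence $\|zp\|_\chi^2=\Omega_\pm^2\|p\|_\chi^2$, and the family (6) saturates the corresponding bound.

For $\omega>0$, the quantity $2\phi(\omega)$ is the sum of the angles under which the segment $[-\omega,\omega]$ is seen from the points $(-\omega_j,a_j)$. Each angle is at most $2\arctan(\omega/a)$. Thus $\Omega_-\ge a\tan(\pi/2n)$, with equality for $\chi=(z+a)^n$. In terms of $G=2aV$ and $s=\Sigma/a$,

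$$G\le s\,\cot^2\frac{\pi}{2n},\tag{12}$$

and the constant is optimal for every $n$.

The loop of [7] is far from this optimum. With equal volumes, Fourier modes split the Jacobian of a ring of any length into $2\times2$ blocks. In each block the single polynomial $p_{12}$ is a constant, and direct integration gives

$$\frac{\Sigma}{2V}=\frac{a_1|\mu_2|^2+a_2|\mu_1|^2}{a_1+a_2}\ge a^2.$$

Such rings therefore have $G\le s$. Six freely coupled species can approach $G=\cot^2(\pi/12)\,s\approx13.9\,s$.

**The optimal gain.** Let $G_n(s)$ be the supremum of $G$ over all stable networks of $n$ species with $\Sigma\le sa$. Put $m=\min(n,s)$ and

$$\Psi_n(s)=\max_{0\le t\le s}\,(s-t)\Big(\frac{nt}{n+t}\Big)^2 .$$

*For all $n\ge2$ and $s>0$,*

$$G_n(s)\le s\,(1+2\sqrt s+\kappa s)^2,\qquad\kappa^2=\frac{16}{27\pi^2}.\tag{13}$$

*For $m\ge4$, with an absolute implied constant,*

$$G_n(s)=\frac4{\pi^2}\,\Psi_n(s)\,\big[1+O(m^{-1/2})\big].\tag{14}$$

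For $s\gg n$ one has $\Psi_n\simeq n^2s$, in agreement with (12). For $n\gg s$ one has $\Psi_n\simeq4s^3/27$, so that

$$\sup_nG_n(s)\sim\frac{16}{27\pi^2}\,s^3,\qquad s\to\infty.\tag{15}$$

The bound (13) is also sharp as $s\to0$, because two species with a double real eigenvalue have $G=s$. We prove (13) and (14) in five steps.

*Step 1: the inverse drift.* Whitening the covariance and triangularizing the drift is the starting point of [10]. Here we triangularize the inverse of the whitened drift. Set

$$A=-C^{-1/2}JC^{1/2},\qquad Z=A^{-1},\qquad\Theta=\tfrac12(Z+Z^T).$$

Equation (2) reads $A+A^T=C^{-1}$. Hence $2\Theta=ZC^{-1}Z^T>0$ and $\Theta^{-1}=2A^TCA$, so that

$$2C=Z^T\Theta^{-1}Z,\qquad\Pi=\mathrm{Tr}\,\Theta^{-1}-\sum_ja_j .\tag{16}$$

Conversely, take any real $Z$ with $\Theta>0$. Define $C$ by (16) and put $J=-C^{1/2}Z^{-1}C^{-1/2}$. Then (2) holds and $J$ is stable.

In Steps 1–4 we rescale time so that $a=1$, which leaves $G$ and $s$ unchanged. Choose a unitary basis in which $Z$ is upper triangular, with diagonal $1/\mu_j$. Define

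$$\theta_j=\Theta_{jj}=\frac{a_j}{|\mu_j|^2},\qquad\eta_j=-\frac{\omega_j}{a_j}.$$

These numbers satisfy

$$\theta_j(1+\eta_j^2)=1/a_j\le1,\qquad\theta_j|\eta_j|\le\tfrac12.\tag{17}$$

Let $D=\mathrm{diag}(\theta_j)$ and $\eta=\mathrm{diag}(\eta_j)$, and write $\Theta=D^{1/2}YD^{1/2}$ with $Y=I+X$. The Hermitian matrix $X$ has zero diagonal. Its eigenvalues $x_k$ exceed $-1$ and sum to zero.

For a Hermitian $H$, let $\mathcal T(H)$ be the skew-Hermitian matrix with entries $\mathrm{sgn}(k-j)H_{jk}$, and put $T=\mathcal T(X)$. Triangularity of $Z$ means that

$$Z=D^{1/2}(Y+i\eta+T)D^{1/2}.$$

Introduce $f(x)=x^2/(1+x)$ and $F=f(X)\ge0$, so that $Y^{-1}=I-X+F$. Since $1/\theta_j=a_j+\omega_j^2/a_j$, Eq. (16) gives

$$s\ge\Sigma=\sum_jF_{jj}/\theta_j\ge\mathrm{Tr}\,F.\tag{18}$$

Split $F=F_++F_-$ according to the sign of $x_k$. Put $s_\pm=\mathrm{Tr}\,F_\pm$, so that $s_++s_-\le s$. Let $X_-\ge0$ be the modulus of the negative part of $X$, and let $x_+\ge0$ be the largest eigenvalue of $X$.

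*Step 2: the variance.* By (16),

$$2C=D^{1/2}\big[Y+(i\eta+T)^\dagger Y^{-1}(i\eta+T)\big]D^{1/2}.$$

Take the trace and subtract $2V_0=\sum_j\theta_j(1+\eta_j^2)$. The diagonal of $T$ vanishes, that of $XT$ is real, and $(T^\dagger T)_{jj}=(X^2)_{jj}$. We obtain

$$G=\sum_j\theta_j\eta_j^2F_{jj}+\mathrm{Tr}(DX^2)+2\,\mathrm{Im}\,\mathrm{Tr}(D\eta FT)+\mathrm{Tr}\big[DT^\dagger(Y^{-1}-I)T\big].$$

Now $X^2=FY\le(1+x_+)F$. By (17) and (18), the first two terms sum to at most $s(1+x_+)$, and the third is at most $s\|T\|$. In the fourth, use $D\le I$ and $Y^{-1}-I\le F_-+X_-$. Thus

$$G\le s\,(1+x_++\|T\|)+\mathrm{Tr}\big[T^\dagger(F_-+X_-)T\big].\tag{19}$$

*Step 3: the size of $T$.* We need an estimate from the theory of Volterra operators [17]: for every unit vector $u$,

$$\|\mathcal T(uu^\dagger)\|\le2/\pi.\tag{20}$$

To prove it, divide $[0,1]$ into consecutive intervals $I_j$ of lengths $|u_j|^2$. The functions $\mathbf 1_{I_j}/u_j$, for $u_j\ne0$, are orthonormal. On their span, $\mathcal T(uu^\dagger)$ is the compression of the integral operator with kernel $\mathrm{sgn}(y-x)$. That operator has the orthonormal eigenbasis $e^{i\pi lx}$, $l$ odd, with eigenvalues $2i/\pi l$. This gives (20), and hence $\|\mathcal T(F_+)\|\le2s_+/\pi$.

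The eigenvalues of $X-F_+$ are $x_k/(1+x_k)$ for $x_k>0$ and $x_k$ otherwise. Each has modulus at most $\min(1,\sqrt{f(x_k)})$, so $\|X-F_+\|_F^2\le m$. The map $\mathcal T$ does not increase the Frobenius norm, and the entries of $Y$ have modulus at most one. Altogether,

$$\|T\|\le\frac2\pi s_++\sqrt m,\qquad x_+\le\min(n,\,s+\sqrt s),\qquad\|T\|_F^2=\mathrm{Tr}X^2\le\min\big(n^2,\,s(1+x_+)\big).\tag{21}$$

*Step 4: the upper bounds.* Since $\|X_-\|\le\min(1,\sqrt s)$, the trace in (19) is at most $s_-\|T\|^2+s(\sqrt s+x_+)$. Insert (21) with $m\le s$, and use $s_-s_+^2\le4s^3/27$ and $s_-s_+\le s^2/4$. This gives

$$\frac Gs\le1+4\sqrt s+\Big(3+\frac2\pi\Big)s+\frac{s^{3/2}}\pi+\kappa^2s^2 .$$

The right side is at most $(1+2\sqrt s+\kappa s)^2$, as a comparison of coefficients shows. This proves (13).

Now let $m\ge4$. By (21), $x_+\le2m$ and $\|T\|_F^2\le3m^2$. Call a negative eigenvalue *extreme* if $f(x_k)>s/\sqrt m$. There are at most $\sqrt m$ of them. Let $b$ be the sum of $f$ over the extreme eigenvalues. The rest of $F_-+X_-$ has norm at most $1+s/\sqrt m$, so (19) becomes

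$$G\le b\,\|T\|^2+O(sm^{3/2}).\tag{22}$$

Let $\xi<n$ be the sum of the moduli of the other negative eigenvalues, and put $y=\min(\xi,s_+)\le m$. Since $\mathrm{Tr}X=0$ and $f(x)\le x$ for $x>0$, we have $s_+\le\xi+\sqrt m$. Hence $s_+\le y+\sqrt m$ and $\|T\|\le2y/\pi+2\sqrt m$.

By Cauchy–Schwarz, these other negative eigenvalues contribute at least $\xi^2/(n-\xi)\ge y^2/(n-y)$ to $\mathrm{Tr}\,F$. Therefore

$$s\ge b+y+\frac{y^2}{n-y}=b+t,\qquad t=\frac{ny}{n-y}.$$

As $y=nt/(n+t)$, Eq. (22) gives $G\le\frac4{\pi^2}\Psi_n(s)+O(sm^{3/2})$. Evaluating the function that defines $\Psi_n$ at $t=m/2$ shows that $\Psi_n\ge sm^2/18$. The upper half of (14) follows.

*Step 5: a network that attains the bound.* Let $t$ now be the maximizer in $\Psi_n(s)$. It solves $t^2+3nt=2ns$, whence $t\ge m/2\ge2$. With $\beta=1+t/n$, this equation gives $s=t+\beta t/2$ and $\Psi_n=t^3/2\beta$.

Take the orthonormal vectors

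$$u_j=\frac1{\sqrt n},\qquad v_j=\sqrt{\frac2n}\,\cos\frac{\pi(j-\frac12)}n,$$

and define a real network through Step 1 by

$$\Theta=I+t\,uu^T-\Big(1-\frac2t\Big)vv^T,\qquad T=\mathcal T(\Theta),\qquad Z=\Theta+T.\tag{23}$$

The eigenvalues of $\Theta$ are $1+t$, $2/t$ and $1$. The matrix $Z$ is triangular, so the $\mu_j=1/\Theta_{jj}$ are real and $a\ge1/\beta$. By (16),

$$\Sigma=\Pi\le n+\frac t2-\frac n\beta=\frac t2+\frac t\beta,$$

and thus $\Sigma/a\le s$.

Next, $2C=\Theta+T^T\Theta^{-1}T$ and $2V_0=\mathrm{Tr}\,\Theta$, so $2V\ge\frac t2\|Tv\|^2$. Summing the cosines gives

$$\big(\mathcal T(uu^T)v\big)_j=-\frac1n\cot\frac\pi{2n}\,\sqrt{\frac2n}\,\sin\frac{\pi(j-\frac12)}n .$$

This vector has norm $\frac1n\cot\frac\pi{2n}\ge\frac2\pi\cos\frac\pi{2n}$. Bounding the $vv^T$ term by (20), we conclude that

$$G\ge\frac4{\pi^2}\,\Psi_n(s)\Big(\cos\frac\pi{2n}-\frac1t\Big)^2 .$$

This completes the proof of (14). Since these networks have $\Sigma=\Pi$, Eqs. (14) and (15) also hold when the total entropy production is budgeted instead of $\Sigma$.

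**Acceleration of relaxation.** Reference [10] compares a network with the equilibrium system that has the same covariance and noise. The network relaxes faster by the factor $K=2a\|C\|$. Equation (15) of that paper bounds $\Sigma$ from below in terms of $K$, by an expression that never exceeds $2a$.

Splitting $R$ into its diagonal and off-diagonal parts gives $\|C\|^{1/2}\le(2a)^{-1/2}+V^{1/2}$, that is, $K\le(1+\sqrt G)^2$. The network (23) also satisfies $2\|C\|\ge\frac t2\|Tv\|^2$. Hence the least cost of a large acceleration, over all dimensions, is

$$\inf\Sigma\sim3a\,\Big(\frac{\pi^2K}{16}\Big)^{1/3},\qquad K\to\infty.\tag{24}$$

**Stationary entropy.** The entropy $\frac12\ln\det(2\pi eC)$ exceeds that of the normal system with the same spectrum by $\Delta S=\frac12\ln\big(\det C\prod_j2a_j\big)$. Let $x_s=(s+\sqrt{s^2+4s})/2$ be the positive solution of $f(x)=s$. *Every stable network satisfies*

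$$\ln\Big(1+\frac V{V_0}\Big)\le2\Delta S\le x_s-\ln(1+x_s).\tag{25}$$

*The left inequality is an equality for $n=2$. The right one is the best bound independent of $n$, for every $s$.*

In the basis of Step 1, $C^{-1}=A+A^\dagger$ has diagonal $2a_j$. Hadamard's inequality for its principal cofactors gives $C_{jj}\le e^{2\Delta S}/2a_j$, with equality when $n=2$. Summing over $j$ proves the left inequality.

For the right one, put $g(x)=x-\ln(1+x)$. Equation (16) gives $2\Delta S=-\ln\det Y=\sum_kg(x_k)$. The ratio

$$\frac{g(x)}{f(x)}=\int_0^1\frac{r(1+x)}{1+rx}\,dr$$

increases on $(-1,\infty)$. By (18), all $x_k\le x_s$, so $\sum_kg(x_k)\le s\,g(x_s)/f(x_s)=g(x_s)$. For optimality take $\Theta=I+x_s\,uu^T$ and $Z=\Theta+\mathcal T(\Theta)$, with $u$ as in Step 5. As $n\to\infty$, one finds $a\to1$, $\Sigma\to f(x_s)$ and $2\Delta S\to g(x_s)$.

Combining (25) with (8) extends the second observation of [7] to all networks:

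$$\Delta S\ge\frac12\ln\Big[1+\frac{n\,(w-\alpha)^2}{(n-1)\,h\,V_0}\Big].$$

## VI. Conclusions

At a given spectrum, reactivity forces both the variance and the entropy to grow, whatever the network. At a given damping rate, the size of the effect is limited by the entropy production. A network of $n$ species gains at most $\cot^2(\pi/2n)$ per unit of dissipation. Adding species helps until $n$ is comparable with $s$, after which the optimum crosses over to the cube law (15). The exponential gain of a directed chain [6] must therefore be paid for with exponential dissipation.

A gain that is superlinear in $s$ is necessarily slow. By (10), the excess variance carried by frequencies $|\omega|\ge\bar\omega$ is at most $\Sigma/2\bar\omega^2$. Quasi-cycles of a prescribed frequency thus always have at least a linear cost.

These results hold within the linear noise approximation. The optimal networks use couplings of unrestricted sign and topology, and constraints such as Dale's law could lower the optimum. For moderate $n$ and $s$, the function $G_n(s)$ is bounded by (12) and (13), but its exact value remains open.
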